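\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{A short proof of rigidity for Finsler spaces with one orbit of prime closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M. Xu proved that a compact homogeneous Finsler space with a single orbit of prime closed geodesics is a Riemannian symmetric space of rank one, provided that its dimension is even or its metric is reversible. His proof is a case by case study of root systems. We give a short uniform proof, which applies finite dimensional Morse theory to the moment map of the unit sphere bundle and needs no assumption on dimension or reversibility. Homogeneity enters at only one point. In a separate last section we remove it as well, which answers Xu's general question.

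{\bf Key words:} Homogeneous Finsler space, closed geodesic, compact rank-one symmetric space, moment map, Morse index.

{\bf MSC(2020):} 53C60, 53C30, 53C22, 53D20.
\end{abstract}

\section{Introduction}

A closed Finsler manifold may have very few closed geodesics, as Katok's metrics on spheres show \cite{Ka}. Even the existence of a second one is delicate. For bumpy irreversible metrics it was proved on spheres by Duan and Long \cite{DL} and Rademacher \cite{Ra}, and on all closed simply connected manifolds by Duan, Long and Wang \cite{DLW}.

When the connected isometry group $G=I_0(M,F)$ has positive dimension, closed geodesics usually come in families. It is then natural to count the orbits of $\hat G=G\times\mathrm{S}^1$, where the circle shifts the parameter. The standard metrics on
\begin{equation}\label{list}
\mathrm{S}^n,\quad \mathbb{R}\mathrm{P}^n,\quad \mathbb{C}\mathrm{P}^n,\quad \mathbb{H}\mathrm{P}^n,\quad \mathbb{O}\mathrm{P}^2,
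\end{equation}
in dimensions greater than one, have a single orbit of prime closed geodesics. Xu \cite{Xu1} asked whether this property characterizes them.

\begin{question}\label{question}
Let $(M,F)$ be a closed connected Finsler manifold with $\dim G>0$ whose prime closed geodesics form one $\hat G$-orbit. Is it necessarily a Riemannian symmetric space of rank one?
\end{question}

The main theorem of \cite{Xu1} gives a positive answer for homogeneous $(M,F)$, assuming that $F$ is reversible when $\dim M$ is odd. Its proof starts from a rank inequality. It then goes through Wallach's list \cite{Wal} in even dimensions, and through a long table of root configurations in odd dimensions. Xu also points to a possible second route, through the theorem of McCleary and Ziller \cite{MZ} on free loop spaces of homogeneous spaces. We know of no other proof.

Our purpose is to give a short proof of Xu's theorem, in the following stronger form.

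\begin{theorem}\label{main}
Let $(M,F)$ be a compact connected homogeneous Finsler space whose prime closed geodesics form one $\hat G$-orbit. Then $F$ is Riemannian, and up to scale $(M,F)$ is one of the symmetric spaces (\ref{list}).
\end{theorem}

We show directly that $G$ is transitive on the unit sphere bundle $SM$. The classical description of two-point homogeneous spaces then finishes the proof. We use no classification of root systems or of subalgebras, no loop space, and no result of \cite{Xu1}.

The idea is as follows. Each Killing field $X$ defines a function $f_X$ on $SM$, its momentum. If $X$ generates a circle, the critical points of $f_X$ with nonzero value are tangent to closed geodesics, so we know all of them. We move $X$ along a line and follow the Hessian of $f_X$ at one closed geodesic, in the directions transverse to its $G$-orbit. This Hessian starts out negative definite, and it would change index if there were any transverse direction. It cannot change index at a rational parameter, because no other critical point is nearby. It cannot do so at an irrational parameter, because no other critical value is nearby.

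The same argument, with one supplement, settles Question \ref{question}.

\begin{theorem}\label{general}
Theorem \ref{main} remains true if homogeneity is replaced by the condition $\dim I_0(M,F)>0$.
\end{theorem}

Several ingredients come from earlier work. Producing closed geodesics by maximizing the length of a periodic Killing field, and passing to fixed point sets of tori, are techniques of \cite{Xu1,Xu2}. Our Lemmas \ref{orbit} and \ref{max} are moment map versions of facts in Section 3 of \cite{Xu1}. The reduction to transitivity on $SM$ appears, for spheres of constant flag curvature, in \cite{Xu2}. The description of relative equilibria as critical points goes back to Smale \cite{Sm}. The function $|\mu|^2$ is familiar from Kirwan \cite{Ki}, and our slice is cut from the cross-section of Guillemin and Sternberg \cite{GS}. That a jump of the index forces new critical points is a standard principle of bifurcation theory \cite{Rab}. Lemma \ref{stable} is the usual interleaving argument behind the stability of local homology \cite{GM} and of persistence \cite{CEH}.

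Section 2 collects the background. Section 3 describes the momenta of the closed geodesics, and Section 4 proves Theorem \ref{main}. Section 5 proves Theorem \ref{general} and is not needed for Theorem \ref{main}.

\section{Preliminaries}

See \cite{BCS} for the basic notions of Finsler geometry. As in \cite{Xu1}, closed geodesics are oriented. A circle therefore has two $\hat G$-orbits of them, and we may assume $\dim M>1$.

Let $(M,F)$ be closed and connected. The group $G=I_0(M,F)$ is a compact Lie group \cite{DH}. Fix an $\mathrm{Ad}(G)$-invariant inner product $\langle\cdot,\cdot\rangle$ on its Lie algebra $\mathfrak g$. The unit sphere bundle $\pi:SM\to M$ is a closed connected manifold. It carries the $G$-invariant Hilbert form
$$\theta_v(w)=g_v(v,d\pi(w)),$$
where $g_v$ is the fundamental tensor. This is a contact form, and its Reeb field $R$ generates the geodesic flow $\phi_t$. We write $\mathcal C\subset SM$ for the set of periodic points of this flow.

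We regard $X\in\mathfrak g$ as a Killing field on $M$, and write $\tilde X$ for the field it induces on $SM$. The {\it moment map} $\mu:SM\to\mathfrak g$ and its components $f_X$ are defined by
$$f_X(v)=\langle\mu(v),X\rangle=\theta(\tilde X(v))=g_v\big(v,X(\pi(v))\big).$$
The map $\mu$ is $G$-equivariant. Together with Cartan's formula, this gives for $X,Z\in\mathfrak g$
\begin{equation}\label{df}
df_X=-d\theta(\tilde X,\cdot),\qquad Rf_X=0,\qquad \tilde Zf_X=\langle Z,[\mu,X]\rangle .
\end{equation}
If $M$ is homogeneous, then $\mu$ has no zeros. Indeed, each $v\in SM$ is the value of some Killing field $X$, and then $f_X(v)=1$.

\begin{lemma}\label{crit}
Let $v$ be a critical point of $f_X$, with value $a$. Then
$$[\mu(v),X]=0,\qquad \tilde X(v)=aR(v),\qquad \exp(tX)v=\phi_{at}(v).$$
In particular, $v\in\mathcal C$ if $a\neq0$ and the curve $\exp(tX)v$ is periodic.
\end{lemma}

\begin{proof}
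The first two identities follow from (\ref{df}), since $\ker d\theta=\mathbb RR$. The third follows from the second, since $\tilde X$ and $R$ commute.
\end{proof}

The next lemma is all the Morse theory needed for Theorem \ref{main}.

\begin{lemma}\label{stable}
Let $h$ and $k$ be smooth functions on a closed manifold with $|h-k|<\delta$. Suppose that, for each of them, the critical points with values in $[a-3\delta,a+3\delta]$ form one connected nondegenerate critical submanifold, at level $a$. Then these two submanifolds have the same Morse index.
\end{lemma}

\begin{proof}
Write $h^s=\{h\leq s\}$ and $k^s=\{k\leq s\}$. We have inclusions of pairs
$$(h^{a+\delta},h^{a-3\delta})\subset(k^{a+2\delta},k^{a-2\delta})\subset(h^{a+3\delta},h^{a-\delta}).$$
The composite is an isomorphism on homology, because $a$ is the only critical value of $h$ involved. So the $\mathbb Z_2$-homology of the first pair injects into that of the second. By Morse--Bott theory \cite{Bo}, the lowest degree in which such a pair has nonzero homology is the index. Hence the index for $k$ is at most the index for $h$. Now exchange $h$ and $k$.
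\end{proof}

Finally, we recall Wang's classical theorem \cite{Wan}. Szab\'o \cite{Sz} gave a short proof of the symmetry of these spaces.

\begin{theorem}\label{wang}
A closed connected Riemannian manifold of dimension greater than one, whose isometry group is transitive on unit tangent vectors, is up to scale one of the symmetric spaces (\ref{list}).
\end{theorem}

\section{Momenta of the closed geodesics}

From now on we work under the following hypothesis.

\medskip
{\bf Assumption (I):} $\dim G>0$, and the prime closed geodesics of $(M,F)$ form one $\hat G$-orbit.
\medskip

We scale $F$ so that these geodesics have length $1$.

\begin{lemma}\label{orbit}
The set $\mathcal C$ is a single $G$-orbit, and $\mu\neq0$ on $\mathcal C$.
\end{lemma}

\begin{proof}
Let $X\neq0$ generate a circle in $G$. The function $f_X$ is positive at the vectors $X(x)/F(X(x))$ with $X(x)\neq0$, so its maximum is positive. Let $v$ be a maximum point. Then $\mu(v)\neq0$, and by Lemma \ref{crit} the orbit $\phi_t(v)$ is closed and lies in $Gv$. Assumption (I) gives $\mathcal C=Gv$.
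\end{proof}

Fix $p\in\mathcal C$. Let $c\subset SM$ be its orbit under the geodesic flow, and put $\lambda=\mu(p)$. Let $G_\lambda$ be the centralizer of $\lambda$, with Lie algebra $\mathfrak g_\lambda$. It is connected, being the centralizer of a torus.

Choose a maximal torus $T$ whose Lie algebra $\mathfrak t$ contains $\lambda$. Let $W$ be the Weyl group and $\Gamma=\ker(\exp|_{\mathfrak t})$. We call $X\in\mathfrak t$ {\it rational} if $X\in\mathbb Q\Gamma$, and {\it regular} if its centralizer in $\mathfrak g$ is $\mathfrak t$. Rational vectors generate closed subgroups, and $\mathrm{Ad}(G)\lambda\cap\mathfrak t$ is the finite set $W\lambda$. So Lemmas \ref{crit} and \ref{orbit} give the following.
\begin{quote}
$(*)$ If $X$ is rational, every critical point $v$ of $f_X$ with $f_X(v)\neq0$ lies in $\mathcal C$. If $X$ is also regular, then $\mu(v)\in W\lambda$.
\end{quote}

\begin{lemma}\label{max}
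With this notation, the following hold.
\begin{description}
\item{\rm (1)} For all $X\in\mathfrak t$ near $\lambda$, the function $f_X$ attains its maximum at $p$.
\item{\rm (2)} For all $X\in\mathfrak g_\lambda$, the point $p$ is critical for $f_X$, and $\exp(X)p=\phi_{\langle\lambda,X\rangle}(p)$.
\item{\rm (3)} $\mathcal C\cap\mu^{-1}(\lambda)=c$.
\item{\rm (4)} $\langle\xi,X\rangle\in\mathbb Z$ for all $\xi\in W\lambda$ and $X\in\Gamma$.
\end{description}
\end{lemma}

\begin{proof}
All points of $W\lambda$ have the same norm. Hence for $X\in\mathfrak t$ near $\lambda$,
\begin{equation}\label{near}
\langle\lambda,X\rangle>0\quad\mbox{and}\quad\langle\lambda,X\rangle>\langle\xi,X\rangle\ \mbox{ for all }\xi\in W\lambda\setminus\{\lambda\}.
\end{equation}
If such an $X$ is rational and regular, then $(*)$ gives $\max f_X=\langle\lambda,X\rangle=f_X(p)$. These vectors are dense, so (1) follows.

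As $f_X$ is linear in $X$, (1) shows that $p$ is critical for $f_X$ for every $X\in\mathfrak t$. This holds for every Cartan subalgebra containing $\lambda$, and these cover $\mathfrak g_\lambda$. Now Lemma \ref{crit} gives (2).

By equivariance, $\mathcal C\cap\mu^{-1}(\lambda)=G_\lambda p$. Since $G_\lambda=\exp\mathfrak g_\lambda$, this set equals $c$ by (2), which proves (3). Finally, (4) follows from (2), because $c$ has minimal period $1$ and $W$ preserves $\Gamma$.
\end{proof}

Let $T'$ be the identity component of the stabilizer of $p$ in $T$. By Lemma \ref{max}(2), its Lie algebra is the hyperplane $\mathfrak t'=\mathfrak t\cap\lambda^\perp$. Let $P$ be the component containing $p$ of the fixed point set of $T'$ in $SM$. It is a closed submanifold and contains $c$. We use two standard facts about it.
\begin{itemize}
\item For $q\in P$, the vector $\mu(q)$ commutes with $\mathfrak t'$ (by equivariance) and is orthogonal to $\mathfrak t'$ (by the definition of $\mu$).
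\item If $h$ is a $T'$-invariant function on $SM$, a critical point of $h|_P$ is critical for $h$. This is because the gradient of $h$ in an invariant metric is tangent to $P$.
\end{itemize}

The following lemma is the only place where homogeneity enters.

\begin{lemma}\label{fixed}
If $\mu$ has no zero on $P$, in particular if $M$ is homogeneous, then $P\subset\mathcal C$.
\end{lemma}

\begin{proof}
Let $q$ be a critical point of $|\mu|^2$ on $P$, and hence on $SM$. Put $X=\mu(q)\neq0$. At $q$ we have $d|\mu|^2=2\,df_X$, so $q$ is critical for $f_X$, with value $|X|^2>0$.

The subalgebra $\mathfrak t'\oplus\mathbb RX$ is abelian and has dimension $\dim T$. It therefore generates a maximal torus, whose quotient by $T'$ is a circle. Thus $\exp(tX)\in T'$ for some $t>0$, and $\exp(tX)q$ is periodic. By Lemma \ref{crit}, $q\in\mathcal C$, and so $|\mu(q)|=|\lambda|$.

In particular, the maximum and the minimum of $|\mu|^2$ on $P$ coincide. So every point of $P$ is critical, and therefore lies in $\mathcal C$.
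\end{proof}

\section{Proof of the main theorem}

\begin{proposition}\label{key}
If Assumption (I) holds and $P\subset\mathcal C$, then $\mathcal C=SM$.
\end{proposition}

\begin{proof}
We first construct a slice to $\mathcal C$ at $p$. Let $\mathfrak e=\mathfrak g_\lambda^\perp$ and $E=\{\tilde Z(p):Z\in\mathfrak e\}$. By Lemma \ref{max}(2), $T_p\mathcal C=\mathbb RR(p)+E$. The formula $d\mu(\tilde Z(p))=[Z,\lambda]$ shows that $d\mu$ maps $E$ isomorphically onto $\mathfrak e$. Hence near $p$ the set $\mu^{-1}(\mathfrak g_\lambda)$ is a submanifold whose tangent space at $p$ is complementary to $E$. It contains $c$. Inside it, choose a small open ball $D\ni p$ of codimension one, transverse to $c$. With $V=T_pD$ we have
$$T_pSM=V\oplus\mathbb RR(p)\oplus E=V\oplus T_p\mathcal C .$$
We take $D$ so small that $D\cap\mathcal C=\{p\}$, and that along $D$ the tangent space of $SM$ is spanned by $TD$, $R$ and the fields $\tilde Z$ with $Z\in\mathfrak e$.

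It suffices to prove $V=0$, since $\mathcal C$ is then open and closed in $SM$. Suppose that $V\neq0$.

Let $X\in\mathfrak t$. On $D$ we have $[\mu,X]\in\mathfrak g_\lambda$. So by (\ref{df}), the functions $Rf_X$ and $\tilde Zf_X$, $Z\in\mathfrak e$, vanish on $D$. This has two consequences.
\begin{description}
\item{\rm (a)} Every critical point of $f_X|_D$ is a critical point of $f_X$.
\item{\rm (b)} The Hessian of $f_X$ at $p$ has $R(p)$ in its kernel, and $V$ and $E$ are orthogonal for it.
\end{description}
On $E\cong\mathfrak e$ this Hessian is $Z\mapsto-\langle[Z,\lambda],[Z,X]\rangle$. It is nondegenerate for regular $X$, since $\mathrm{ad}\,\lambda$ and $\mathrm{ad}\,X$ are then both invertible on $\mathfrak e$. We denote the Hessian on $V$ by $Q_X$. It depends linearly on $X$.

\medskip
{\bf Claim 1:} There is a rational $Y\in\mathfrak t'$ for which $Q_Y$ is nondegenerate.

\medskip
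{\bf Proof of Claim 1.} For $Y\in\mathfrak t'$, let $L$ be the linearization of $\tilde Y$ at its zero $p$. Choose $Y$ rational and outside the kernels of the nonzero weights of $T'$ on $T_pSM$. Then $\ker L=T_pP$, which contains $R(p)$.

By (\ref{df}), the Hessian of $f_Y$ at $p$ is $-d\theta(L\,\cdot,\cdot)$. If $u\in\ker Q_Y$, then $u$ is in the kernel of this Hessian by (b). So $Lu\in\mathbb RR(p)\subset\ker L$. As $L$ is skew for an invariant inner product, $Lu=0$. Thus $u\in V\cap T_pP\subset V\cap T_p\mathcal C=0$. This proves Claim 1.

\medskip
Fix a rational regular $X_0$ so close to $\lambda$ that Lemma \ref{max}(1) and (\ref{near}) hold in a neighborhood of $X_0$. For $t\in\mathbb R$ put
$$X_t=X_0+tY,\qquad f_t=f_{X_t},\qquad Q_t=Q_{X_0}+tQ_Y .$$
The value $a=f_t(p)=\langle\lambda,X_0\rangle>0$ does not depend on $t$. By Claim 1, $Q_t$ is nondegenerate for all but finitely many $t$.

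\medskip
{\bf Claim 2:} For every $t_0\in\mathbb R$, the index of $Q_t$ is the same for all rational $t\neq t_0$ sufficiently close to $t_0$.

\medskip
{\bf Proof of Claim 2.} We apply Lemma \ref{stable} in two ways.

\smallskip
{\bf Case 1: $t_0$ is irrational.} Normalize the roots $\alpha$ to be integral on $\Gamma$. Consider the affine functions of $t$
$$\alpha(X_t)\qquad\mbox{and}\qquad\langle\lambda-\xi,X_t\rangle,\quad\xi\in W\lambda\setminus\{\lambda\}.$$
They have rational coefficients, by Lemma \ref{max}(4), and they are nonzero at $t=0$. Hence they are nonzero at $t_0$. So there is $\delta\in(0,a/3)$ such that, for $t$ near $t_0$, the vector $X_t$ is regular and $|\langle\xi,X_t\rangle-a|>3\delta$ for all $\xi\in W\lambda\setminus\{\lambda\}$.

Let $t\neq t_0$ be rational and near $t_0$. By $(*)$ and Lemma \ref{max}(3), the critical points of $f_t$ with values in $[a-3\delta,a+3\delta]$ are exactly the points of $c$. By (b), the circle $c$ is nondegenerate, and its index is the index of $Q_t$ plus the index on $E$. The latter is constant near $t_0$, because $X_{t_0}$ is regular. Lemma \ref{stable} on $SM$ now gives the claim.

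\smallskip
{\bf Case 2: $t_0$ is rational.} Shrink $D$ so that $f_t>0$ on $D$ for $t$ near $t_0$. For every rational such $t$, including $t_0$ itself, (a) and $(*)$ show that $p$ is the only critical point of $f_t|_D$.

Regard $D$ as an open subset of a sphere of the same dimension. Take a cut-off function $\rho$ with compact support in $D$, equal to $1$ on an open set $U\ni p$. Take a smooth function $h$ on the sphere that equals $f_{t_0}$ near $\mathrm{supp}\,\rho$, and put
$$h_t=h+\rho\,(\epsilon+f_t-f_{t_0}).$$
On the compact set $\mathrm{supp}\,\rho\setminus U$, the function $h$ has no critical point. So neither has $h_t$, when $\epsilon$ and $|t-t_0|$ are small. By Sard's theorem, we can fix a small $\epsilon$ and then $\delta>0$ so that $h$ has no critical value within $3\delta$ of $a+\epsilon$.

Now $h_t=h$ outside $\mathrm{supp}\,\rho$, and $h_t=f_t+\epsilon$ on $U$. So for rational $t$ near $t_0$, the only critical point of $h_t$ with value within $3\delta$ of $a+\epsilon$ is $p$. Its value is $a+\epsilon$ and its Hessian is $Q_t$. Lemma \ref{stable} on the sphere gives the claim in this case too.

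\medskip
By Claim 2, all the nondegenerate forms $Q_t$ have the same index. For $t$ near $0$, the point $p$ is a maximum of $f_t$, so this index is $\dim V$. Thus $Q_{X_0}+tQ_Y$ is negative definite for all but finitely many $t\in\mathbb R$. Letting $t\to\pm\infty$ gives $Q_Y=0$. As $V\neq0$, this contradicts Claim 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{orbit}, Lemma \ref{fixed} and Proposition \ref{key}, the group $G$ is transitive on $SM$. So for each $x\in M$, the compact isotropy group $G_x$ is transitive on the unit sphere of $F$ in $T_xM$. A $G_x$-invariant Euclidean norm is constant on that sphere, and is therefore a multiple of $F$. Hence $F$ is Riemannian, and Theorem \ref{wang} applies.
\end{proof}

\section{The non-homogeneous case}

Proposition \ref{key} does not use homogeneity. So Theorem \ref{general} follows in the same way from the next proposition. Here we need one more classical fact, the Lyusternik--Fet theorem: every closed Finsler manifold of positive dimension has a closed geodesic (see \cite{Me}).

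\begin{proposition}\label{final}
Assumption (I) alone implies $P\subset\mathcal C$.
\end{proposition}

\begin{proof}
Let $N$ be the component of the fixed point set of $T'$ in $M$ that contains the circle $\gamma=\pi(c)$. If $\dim N=1$, then $P=c$ and we are done. So assume $\dim N\geq2$, in which case $P=SN$. Choose $X\in\Gamma$ with $a=\langle\lambda,X\rangle>0$, so that $\mathfrak t=\mathfrak t'\oplus\mathbb RX$. Let $N_0$ be the zero set of $X$ in $N$.

The set $N_0$ is finite. Otherwise it has a component of positive dimension, which is a closed totally geodesic submanifold fixed by $T$. This component contains a closed geodesic. Its momentum commutes with $\mathfrak t$ and is orthogonal to $\mathfrak t$, so it is zero, contrary to Lemma \ref{orbit}.

Let $v$ be a critical point of $f=f_X|_P$, and hence of $f_X$. If $f(v)=0$, then $\tilde X(v)=0$ and $N_0$ would contain a geodesic. So $f(v)\neq0$, and $v\in\mathcal C$ by $(*)$. Moreover, $\mu(v)$ commutes with $\mathfrak t'$ and with $X$, and is orthogonal to $\mathfrak t'$. Thus $\mu(v)=\pm\lambda$. The function $f$ takes both signs. By Lemma \ref{max}(3) and equivariance, its critical set therefore consists of two closed orbits: $c$, where $f=a$ is maximal, and an orbit $c_-$, where $f=-a$ is minimal.

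\medskip
{\bf Claim:} $\dim N=2$.

\medskip
{\bf Proof of the Claim.} Over $x\in N\setminus N_0$, the function $f$ attains its maximum on the fiber at $X(x)/F(X(x))$, with value $F(X(x))$. So a critical point of $F(X)$ on $N\setminus N_0$ lifts to a critical point of $f$ with positive value. Hence the critical set of $F(X)$ is $\gamma$, where it equals $a$. If $N_0$ were empty, $F(X)$ would be constant and $N=\gamma$. So $N_0\neq\emptyset$.

The upward gradient flow of $F(X)$ fixes $\gamma$ and carries each compact subset of $N\setminus N_0$ into a tubular neighborhood of $\gamma$. Hence no positive multiple of $\gamma$ is null-homotopic in $N\setminus N_0$. The loops $\exp(tX)x$, $0\leq t\leq1$, are all freely homotopic in the connected set $N\setminus N_0$. For $x\in\gamma$ such a loop is a positive multiple of $\gamma$, and for $x$ near $N_0$ it lies in a punctured ball. That punctured ball is therefore not simply connected, which proves the Claim.

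\medskip
Let $\mathfrak z$ be the centralizer of $\mathfrak t'$ in $\mathfrak g$. If $\mathfrak z\neq\mathfrak t$, then $\mathfrak z/\mathfrak t'\cong\mathfrak{su}(2)$ acts nontrivially on the surface $N$. It has no orbit of dimension one, so it acts transitively. Then $\mu$ has no zero on $P$, and Lemma \ref{fixed} applies.

It remains to exclude $\mathfrak z=\mathfrak t$. In this case $\mu(P)\subset\mathbb R\lambda$, so the connected dense set $\Omega=P\setminus(c\cup c_-)$ contains no periodic point. We use the standard picture of an integrable system \cite{Ar}. On $\Omega$, the commuting fields $R$ and $\tilde X$ are independent and tangent to the level sets of $f$, which are closed surfaces. So the orbits in $\Omega$ of the $\mathbb R^2$-action
$$\psi_{u,w}=\phi_u\circ\exp(wX)$$
are tori. Hence some $\psi_{u,w}$ with $u\neq0$ has a fixed point in $\Omega$.

Let $q\in\Omega$ be any fixed point of this map. Since $\exp X=e$ and $q$ is not periodic, $w$ is irrational. The implicit function theorem gives smooth functions $\hat u,\hat w$ near $q$, with values $u,w$ at $q$, such that
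$$\psi_{\hat u(y),\hat w(y)}(y)=y .$$
For the same reason as before, $\hat w$ takes only irrational values, so it is constant. Pulling back $\theta$ by the displayed identity now gives $\theta+d\hat u=\theta$, so $\hat u$ is constant as well.

Thus the fixed point set of $\psi_{u,w}$ in $\Omega$ is open, closed and nonempty. By continuity, $\psi_{u,w}$ is the identity on $P$. On $c$ it equals $\phi_{u+aw}$, and on $c_-$ it equals $\phi_{u-aw}$. Both orbits have period $1$, so $2aw\in\mathbb Z$. But $a$ is a positive integer by Lemma \ref{max}(4), and $w$ is irrational. This contradiction completes the proof.
\end{proof}

\end{document}
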